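# Nonlinear quantum transport with self-consistent screening: an exactly solvable model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the self-consistent scattering problem for a gated two-dimensional quantum wire with a $\delta$-barrier at finite bias. The Hartree potential extends over the whole infinite wire, the interaction strength and the number of subbands are arbitrary, and the Thomas-Fermi approximation is not used. The transmission is an explicit algebraic function of the nonequilibrium dielectric functions of the two leads. This gives all second order conductances by quadrature, and they are gauge invariant without correction terms. When the band bottoms of the leads are aligned, the whole current-voltage characteristic follows in closed form. We prove that the self-consistent states exist at positive temperature if the bias is small, the interaction weak, or the barrier high. In the first subband, a mode-mixing point scatterer obeys the same algebraic law with a renormalized barrier strength.

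## 1. Introduction

Beyond linear response, the current through a coherent conductor depends on the potential that the bias builds up inside it. Büttiker [1] and Christen and Büttiker [2] showed that this potential must be found self-consistently if the current is to be gauge invariant. Wang, Zheng and Guo [3] evaluated the theory analytically for a two-dimensional wire containing a $\delta$-potential. Their solution is of second order in the bias and uses Thomas-Fermi screening. It also confines the screening to a finite volume, so that correction terms are needed to restore gauge invariance.

Later work treated other geometries numerically [4], formulated the theory to higher order and at finite bias [5,6], and obtained the statistics of the second order conductance in diffusive wires [7]. The analytic current-voltage curves of Refs. [2,5] replace the internal potential by a single number. Self-consistent steady states have been constructed rigorously for a finite interacting sample between noninteracting leads [8]. When the interaction extends along the wire, the Friedel oscillations become part of the scatterer. Their effect is known to first order in the interaction and through the weak-coupling renormalization group [9,10]. Exact many-body results exist for a single channel in the low-energy Luttinger limit [11,12]. We know of no exact finite-bias solution of Büttiker's problem with a spatially resolved potential and the full quantum density response.

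Here we give such a solution, for a $\delta$-barrier stretched across a gated wire. The central result, Eq. (17), holds at any bias, temperature and interaction strength. It removes all three restrictions of Ref. [3]. The second order conductances are Eq. (25), and the full characteristic for aligned bands is Eq. (27). For the mode-mixing scatterer of Ref. [3] we derive the same law, but there it contains one function that we do not evaluate in closed form.

Our starting point is classical. Stationary Hartree equations with a contact interaction form a Garnier system, which is integrated by a generating function built from squared wave functions [13]. Integrable boundaries for the related vector nonlinear Schrödinger equation are also known [14]. The new step is to join two such systems across a barrier, with different reservoirs on the two sides, and to solve the matching problem.

Section 2 states the self-consistent problem, Section 3 solves it, Section 4 extracts the conductances, and Section 5 is a summary. The existence proof and an independent check are in the Appendix.

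## 2. Gauge invariant formalism

We set $\hbar=2m=1$. The wire runs along $x$ and has transverse levels $E_n=(n\pi/a)^2$. Lead 1 is $x<0$ and lead 2 is $x>0$. States incident from lead $\alpha$ are filled with the Fermi function $f$ at chemical potential $\mu_\alpha=\mu+eV_\alpha$ and a common temperature. The current is

$$I=\frac{2e}{h}\int dE\,{\rm Tr}(s_{21}^\dagger s_{21})\,[f(E-\mu_1)-f(E-\mu_2)].\tag{1}$$

The scattering matrix depends on the internal potential energy $U(x)$. We use the local electrostatics of a wire with capacitance $C$ per unit length to a gate at voltage $V_g$ [15]:

$$U(x)=W_\alpha+g\,n(x)\quad\hbox{in lead }\alpha,\qquad W_\alpha=W_\alpha^0+eV_g,\qquad g=2e^2/C.\tag{2}$$

Here $n(x)$ is the density per spin and per unit length, computed from the exact states in the potential $U$. The constants $W_\alpha^0$ contain the background charge and a possible band offset.

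By a *steady state* we mean a solution of Eq. (2) for which $U-U_\alpha$ is square integrable in lead $\alpha$, for some constants $U_1,U_2$. This allows Friedel tails that decay as $1/|x|$. The band bottoms $U_\alpha$ are unknowns. Bound states and any other singular spectrum may carry any occupation up to that of the fuller reservoir. They will drop out.

A common shift of $V_1,V_2,V_g$ only shifts $U$. Hence the coefficients in

$$I=\sum_\beta G_{1\beta}V_\beta+\sum_{\beta\beta'}G_{1\beta\beta'}V_\beta V_{\beta'}+\dots,\qquad\beta,\beta'\in\{1,2,g\},\tag{3}$$

must satisfy $\sum_{\beta'}G_{1\beta\beta'}=0$. The usual route to them linearizes Eq. (2). That gives an integral equation for the characteristic potentials, whose kernel is the Lindhard function of the inhomogeneous wire. The Thomas-Fermi approximation makes this kernel local. We shall work with the nonlinear equation itself.

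## 3. Model and Analysis

The scatterer is a barrier $\gamma\delta(x)$ with $\gamma>0$. Every subband then obeys

$$-\psi''+U\psi+\gamma\delta(x)\psi=E\psi,\tag{4}$$

where $E$ now denotes the longitudinal energy. Let $T(E)=1-R(E)$ be its transmission probability, and let $N_\alpha(E)=\sum_nf(E+E_n-\mu_\alpha)$. Then $I=(2e/h)\int(N_1-N_2)T\,dE$. We write $\sigma_1=1$, $\sigma_2=-1$ and

$$w_\alpha=\frac g4N_\alpha,\qquad d=w_1-w_2,\qquad k_\alpha=\sqrt{E-U_\alpha},\qquad\kappa_\alpha=\sqrt{U_\alpha-z},\tag{5}$$

with ${\rm Re}\,\kappa_\alpha>0$, so that $\kappa_\alpha=-ik_\alpha$ at $z=E+i0$. Identities at real energy are understood for almost every $E$.

**Scattering states.** In lead $\alpha$ we use two solutions of Eq. (4) at complex energy $z$. The first, $\phi_\alpha$, decays at infinity and has value $1$ and outward derivative $-m_\alpha(z)$ at the barrier. The second, $S_\alpha$, has value $0$ and outward derivative $1$ there. For nonreal $z$ and $|x|\to\infty$, $S_\alpha$ grows exponentially and $\phi_\alpha S_\alpha\to1/2\kappa_\alpha$.

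Put $b_\alpha=-{\rm Im}\,m_\alpha(E+i0)$. For square integrable $U-U_\alpha$ this is positive for almost every $E>U_\alpha$ [16]. The state incident from lead $\alpha$ equals $(4\pi b_\alpha)^{-1/2}(\phi_\alpha^*+r_\alpha\phi_\alpha)$ in that lead and is a multiple of $\phi$ in the other. Matching at $x=0$ gives

$${\cal G}=\frac1{m_1+m_2+\gamma},\qquad r_\alpha=-1-2ib_\alpha{\cal G},\qquad T=4b_1b_2|{\cal G}|^2.\tag{6}$$

Write $n(x)=\int\rho(x,E)\,dE$. Adding the two incident states, we find in lead $\alpha$, for $E>U_\alpha$,

$$\frac{\pi g}2\rho=\frac1{b_\alpha}\left[\omega_\alpha|\phi_\alpha|^2+w_\alpha{\rm Re}(r_\alpha\phi_\alpha^2)\right],\tag{7}$$

$$\omega_\alpha=w_\alpha-\tfrac12\sigma_\alpha d\,T.\tag{8}$$

Thus $4\omega_\alpha/g$ is the occupation far inside the lead, averaged over the two directions of motion.

**The generating function.** Define

$$A(x,z)=1-\frac g2\int\frac{\rho(x,E)}{E-z}\,dE,\tag{9}$$

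and let $L_zA=[A''-2(U-z)A]'-2(U-z)A'$. The solutions of $L_zA=0$ in a lead are the combinations of $\phi_\alpha^2$, $\phi_\alpha S_\alpha$ and $S_\alpha^2$. In particular $L_E\rho=0$, so $L_z\rho=4(z-E)\rho'$. The exponential decay of $N_\alpha$ allows differentiation under the integral. Since $L_z1=-2U'$,

$$L_zA=-2(U-gn)'.\tag{10}$$

Self-consistency therefore means $L_zA=0$. For nonreal $z$ the function $A$ is bounded in $x$, because $n$ is. This excludes $S_\alpha^2$, and so

$$A=A_0(z)\,\phi_\alpha^2+2F_\alpha(z)\,\phi_\alpha S_\alpha,\tag{11}$$

where $A_0=A(0,z)$ and $F_\alpha$ is still to be found.

At $z=E+i0$ we have $S_\alpha=(\phi_\alpha-\phi_\alpha^*)/2ib_\alpha$, and Eq. (11) becomes

$$A=(A_0-iF_\alpha/b_\alpha)\,\phi_\alpha^2+(iF_\alpha/b_\alpha)\,|\phi_\alpha|^2.$$

By Eq. (9), ${\rm Im}\,A=-\pi g\rho/2$. The functions $|\phi_\alpha|^2$, ${\rm Re}\,\phi_\alpha^2$ and ${\rm Im}\,\phi_\alpha^2$ of $x$ are linearly independent. Comparison with Eq. (7) shows that this condition is equivalent to

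$${\rm Re}\,F_\alpha=-\omega_\alpha,\qquad b_\alpha(A_0+2w_\alpha{\cal G})=i(F_\alpha+w_\alpha).\tag{12}$$

**Far from the barrier.** Equation (11) gives $A\to F_\alpha/\kappa_\alpha$ as $|x|\to\infty$. Now $\rho$ is at most $\max(N_1,N_2)$ times the local density of states, and the latter tends weakly to $1/2\pi k_\alpha$. So the measures $\rho\,dE$ converge, with no loss of mass, to a density supported on $E>U_\alpha$. The first of Eqs. (12) identifies this density as $2\omega_\alpha/\pi gk_\alpha$. Hence

$$F_\alpha(z)=\kappa_\alpha\left[1-\frac1\pi\int_{U_\alpha}^\infty\frac{\omega_\alpha\,dE}{k_\alpha(E-z)}\right].\tag{13}$$

For a function $u(E)$ introduce

$${\cal H}_\alpha u=\frac{k_\alpha}\pi\,{\rm P}\!\!\int_{U_\alpha}^\infty\frac{u(E')\,dE'}{k_\alpha(E')(E-E')},\qquad\langle u\rangle_\alpha=\frac2\pi\int_{U_\alpha}^\infty\frac{u\,dE}{k_\alpha}.$$

The operator ${\cal H}_\alpha$ is the Hilbert transform of $u$ regarded as an even function of $k_\alpha$. The boundary value of Eq. (13) is $F_\alpha=-\omega_\alpha-ip_\alpha$. Together with the limit of Eq. (2), this gives

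$$p_\alpha=k_\alpha+{\cal H}_\alpha\omega_\alpha,\qquad U_\alpha=W_\alpha+\langle\omega_\alpha\rangle_\alpha.\tag{14}$$

**At the barrier.** The two outward derivatives of $\rho$ add up to $2\gamma\rho(0,E)$. Those of $A$ therefore add up to $2\gamma(A_0-1)$. By Eq. (11) each of them equals $2F_\alpha-2m_\alpha A_0$. It follows that

$$A_0={\cal G}\,(\gamma+F_1+F_2).\tag{15}$$

Let both leads be open and put $P=p_1+p_2$. Since $\omega_1+\omega_2=w_1+w_2$, inserting Eq. (15) into Eq. (12) yields

$$b_\alpha{\cal G}=\frac{p_\alpha+\frac i2\sigma_\alpha d\,T}{\gamma+\sigma_\alpha d-iP}.\tag{16}$$

Multiply the equation for $\alpha=1$ by the conjugate of that for $\alpha=2$, and use Eq. (6):

$$T(\gamma^2+P^2-d^2+2idP)=4p_1p_2-d^2T^2+2idPT.$$

The imaginary parts agree identically. The real parts give

$$\boxed{\;T\left[\gamma^2+(p_1+p_2)^2-d^2(1-T)\right]=4p_1p_2.\;}\tag{17}$$

The potential profile has been eliminated. Every steady state satisfies the closed system (8), (14), (17) for $T(E)$, $U_1$ and $U_2$, with $T=0$ below the higher band bottom.

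Let $d_{\max}$ be the supremum of $|d|$ above the lower band bottom. If $d_{\max}<\gamma$, the only admissible root of Eq. (17) is

$$T={\cal T}(p_1,p_2,d)\equiv\frac{8p_1p_2}{B+\sqrt{B^2+16d^2p_1p_2}},\qquad B=\gamma^2+P^2-d^2.\tag{18}$$

**Mode mixing.** Now replace the barrier by $\delta(x)\Gamma$, where $\Gamma$ is a real symmetric matrix on finitely many transverse modes. The point scatterer of Ref. [3], with its mode cutoff, is the case $\Gamma_{nm}\propto\chi_n(y_0)\chi_m(y_0)$. As there, take zero temperature and both Fermi levels below the second subband.

Let $\rho(x,E)$ collect each subband component at its own longitudinal energy. Equations (10) and (11) are unchanged. The evanescent components lie below both band bottoms and vanish at infinity, so Eqs. (12)–(14) also survive. In ${\cal G}$, however, $\gamma$ becomes the real function

$$\gamma(E)=\Gamma_{11}-\Gamma_{1c}(\Gamma_{cc}+M)^{-1}\Gamma_{c1}.$$

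Here $c$ labels the closed modes, and $M$ is diagonal with entries $m_1+m_2$ evaluated at $E+E_1-E_n$.

If $J$ is the sum of the outward derivatives of $A$, then Eq. (15) holds with $\gamma$ replaced by

$$\tilde\gamma(E)=\gamma(E)A_0-\tfrac12J.\tag{19}$$

This is real, because ${\rm Im}\,J=2\gamma(E)\,{\rm Im}\,A_0$. Hence Eq. (17) holds with $\gamma\to\tilde\gamma(E)$.

The open subband contributes to $\tilde\gamma$ through the kernel $[\gamma(E')-\gamma(E)]/(E'-E)$, which has no singularity at $E'=E$. So $\tilde\gamma$ is analytic wherever $\gamma(E)$ is, and all Fermi-edge singularities are contained in $p_\alpha$ and $d$. For a single side-coupled level, $\gamma(E)=\gamma_0+t^2/(E-E_r)$, the kernel factorizes:

$$\tilde\gamma=\gamma_0+\frac{Zt^2}{E-E_r},\qquad Z=1-\frac g2\int\frac{\rho(0,E)\,dE}{E-E_r}.$$

In that case the finite-bias line shape around complete reflection is fixed by Eq. (17) up to the one number $Z$.

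## 4. Results

We return to the barrier $\gamma\delta(x)$. By Eq. (14), $p_\alpha/k_\alpha=1+g\Pi_\alpha(2k_\alpha)$, where $\Pi_\alpha$ is the static Lindhard function of a uniform wire with occupation $4\omega_\alpha/g$. Thus $p_\alpha/k_\alpha$ is the dielectric function of lead $\alpha$ at the backscattering wave number.

At zero bias $d=0$, and Eq. (14) no longer involves $T$. It fixes each $U_\alpha$ uniquely, since $\langle w_\alpha\rangle_\alpha$ decreases with $U_\alpha$. The transmission is then

$$T_0=1-R_0=\frac{4p_1p_2}{\gamma^2+P^2}.\tag{20}$$

In a symmetric wire, the barrier is simply divided by the linear dielectric function, however strong the barrier is.

The Appendix proves that steady states exist at positive temperature whenever $g|V_1-V_2|/\gamma$ is small enough. Any one of the three factors may supply the smallness. For given band bottoms, iteration of Eqs. (14) and (18) then converges and gains one power of this parameter at each step.

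**Second order conductances.** Let the temperature be positive, with $g$ and $\gamma$ arbitrary. Measure energies from $eV_g$, and put

$$v_\alpha=e(V_\alpha-V_g),\qquad v=v_1-v_2,\qquad\bar v=\tfrac12(v_1+v_2),\qquad\nu=\max|v_\alpha|.$$

At equilibrium define $D=-\partial_EN_\alpha$ and $q=gD/4$, and above both band bottoms define

$$\tau_1=\frac{\partial T_0}{\partial p_1}=\frac{4p_2(\gamma^2+p_2^2-p_1^2)}{(\gamma^2+P^2)^2}.$$

The function $\tau_2$ follows by exchanging the indices. Both are zero at lower energies.

Consider any steady state and put $j=d\,T$. Let $p_\alpha^\flat=k_\alpha+{\cal H}_\alpha w_\alpha$, evaluated at the actual $U_\alpha$ and $\mu_\alpha$. Since $w_\alpha$ decreases, $p_\alpha^\flat\ge k_\alpha$. Let $T^\flat$ and $\tau_\alpha^\flat$ be the above expressions evaluated at $p_\alpha^\flat$.

Because $|j|\le|d|$, Eq. (14) shows that the band bottoms move by $O(\nu)$. The operator ${\cal H}_\alpha$ is bounded on $L^4(dE)$ [17], so $p_\alpha-p_\alpha^\flat=-\sigma_\alpha{\cal H}_\alpha j/2$ is $O(\nu)$ in that norm. Equation (18) gives

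$$T=T^\flat-\tfrac12\sum_\alpha\sigma_\alpha\tau_\alpha^\flat\,{\cal H}_\alpha j+O\!\left(|{\cal H}_1j|^2+|{\cal H}_2j|^2+d^2\right).$$

This is Taylor's formula where ${\cal H}_\alpha j$ is small, and it follows from $0\le T\le1$ elsewhere. The remainder contributes $O(\nu^3)$ to the current, and $j=vqT_0+o(\nu)$. Derivatives of $T^\flat$ with respect to $U_\alpha$ have only integrable $1/k_\alpha$ singularities. We may therefore linearize under the energy integral.

At fixed $E$, the first order change of $\omega_\alpha$ is $\xi_\alpha=\bar vq+\frac12\sigma_\alpha vqR_0$. Equation (14) then gives

$$(1+\langle q\rangle_\alpha)\,\delta U_\alpha=\langle\xi_\alpha\rangle_\alpha.\tag{21}$$

We shall use the identity

$$k_\alpha{\cal H}_\alpha u-\tfrac12\langle u\rangle_\alpha=\frac1\pi\,{\rm P}\!\!\int_{U_\alpha}^\infty\frac{k_\alpha(E')u(E')}{E-E'}\,dE'\equiv{\cal K}_\alpha u.\tag{22}$$

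The Hilbert transform commutes with $\partial/\partial k_\alpha$, so $\partial_Ep_\alpha^\flat=(1-2{\cal K}_\alpha q)/2k_\alpha$. Also $\partial p_\alpha^\flat/\partial\mu_\alpha={\cal H}_\alpha q$. Invariance under a common shift of $E$, $U_\alpha$ and $\mu_\alpha$ then gives

$$\frac{\partial p_\alpha^\flat}{\partial U_\alpha}=-\frac{1+\langle q\rangle_\alpha}{2k_\alpha}.$$

By Eqs. (21) and (22), the total change is $\delta p_\alpha={\cal K}_\alpha\xi_\alpha/k_\alpha$. The displacement of the bias window by $\bar v$ adds $\bar v\,\partial_Ep_\alpha$, and

$$\delta p_\alpha+\bar v\,\partial_Ep_\alpha=\frac{\bar v+\sigma_\alpha v\,{\cal K}_\alpha(qR_0)}{2k_\alpha}.\tag{23}$$

Multiplying by $(2e/h)vD\tau_\alpha$, summing and integrating, we obtain with $V=V_1-V_2$

$$I=G_{11}V+G_{\rm r}V^2+G_{\rm g}V\left(\frac{V_1+V_2}2-V_g\right)+o(\nu^2),\tag{24}$$

where

$$G_{11}=\frac{2e^2}h\int DT_0\,dE,\qquad G_{\rm g}=\frac{e^3}h\sum_\alpha\int\frac{D\tau_\alpha}{k_\alpha}\,dE,$$

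$$G_{\rm r}=\frac{e^3g}{4\pi h}\sum_\alpha\sigma_\alpha\int dE\,\frac{D\tau_\alpha}{k_\alpha}\;{\rm P}\!\!\int_{U_\alpha}^\infty dE'\,\frac{(k_\alpha DR_0)(E')}{E-E'}.\tag{25}$$

These expressions are exact in $g$ and $\gamma$. In the notation of Eq. (3),

$$G_{111}=G_{\rm r}+\tfrac12G_{\rm g},\quad G_{112}=-G_{\rm r},\quad G_{122}=G_{\rm r}-\tfrac12G_{\rm g},\quad G_{12g}=-G_{11g}=\tfrac12G_{\rm g},$$

and $G_{1gg}=0$. The gauge sum rules hold with no correction term. If the gate follows the mean of $V_1$ and $V_2$, the two-terminal coefficients are $G_{111}=-G_{112}=G_{\rm r}$.

The rectification coefficient $G_{\rm r}$ vanishes for a mirror-symmetric wire. A band offset makes it nonzero. For example, take one populated subband, keep the lowest order in $g$ and $1/\gamma$, and then let the temperature go to zero. Antisymmetrizing the double integral in Eq. (25) gives, at the Fermi level,

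$$G_{\rm r}\to\frac{e^3g}{4\pi h\gamma^2}\,\frac{(k_1-k_2)(2k_1^2+3k_1k_2+2k_2^2)}{k_1^2k_2^2}.$$

**The full characteristic.** Suppose that the gate is split at the barrier and its halves are set so that $U_1=U_2$. Assume $d_{\max}<\gamma$. With a single populated subband $|d|\le g/4$, so this assumption does not limit the bias once $\gamma>g/4$.

We drop the index on $k$ and ${\cal H}$. The transmission now cancels from $P$:

$$P=2k+{\cal H}(w_1+w_2).$$

Hence $\Lambda_\pm=(\gamma\pm d)^2+P^2$ are known functions.

The difference $Y=F_1-F_2$ belongs to the Hardy space $H^2$ of the upper half of the $k$ plane. Its boundary value is $-dR-iQ$, with $Q=p_1-p_2$. Equation (17) can be rewritten as $\gamma^2+Q^2+d^2R^2=R(\gamma^2+P^2+d^2)$, that is,

$$|\gamma\mp Y|^2=R\,\Lambda_\pm.\tag{26}$$

The unknown $R$ cancels from the modulus of $\Omega=(\gamma+Y)/(\gamma-Y)$. Throughout the half plane $|{\rm Re}\,Y|\le d_{\max}<\gamma$, so $\ln\Omega$ is analytic and also lies in $H^2$. Its imaginary part is therefore the Hilbert transform of its real part. Using $\gamma-Y=2\gamma/(1+\Omega)$ in Eq. (26), we find

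$$\boxed{\;R=\frac{2\gamma^2}{\gamma^2+d^2+P^2+\sqrt{\Lambda_+\Lambda_-}\,\cos\Phi},\qquad\Phi=\frac12\,{\cal H}\ln\frac{\Lambda_-}{\Lambda_+}.\;}\tag{27}$$

The current is $I=(2e/h)\int(N_1-N_2)(1-R)\,dE$, and Eq. (14) gives the gate settings $W_\alpha$. No self-consistency remains to be solved. At any temperature, every aligned steady state with $d_{\max}<\gamma$ has this reflection probability.

Conversely, at positive temperature an aligned steady state exists whenever Eq. (27) gives $R<1$ for all $k>0$. To see this, define $\Omega$ by its modulus and phase, and put $Y=\gamma(\Omega-1)/(\Omega+1)$. For $V\ne0$, $d$ has one sign, so $|\Omega|\ne1$ and $Y$ has no pole. Direct substitution gives ${\rm Re}\,Y=-dR$ and Eq. (26), so Eqs. (14) and (17) hold. The transmission is smooth and vanishes at $k=0$. Since $P>0$ and $T>0$ for $k>0$, both $p_\alpha$ are positive there. Part A of the Appendix now supplies the potential.

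## 5. Summary

We have reduced the self-consistent scattering problem of a gated wire with a $\delta$-barrier to one algebraic law and two Hilbert transforms. The reduction holds at any bias and keeps the full nonlocal, nonlinear density response of the infinite wire. It yields exact, gauge invariant second order conductances, and the complete current-voltage characteristic for aligned bands.

For the point scatterer of Ref. [3] the law holds with the function $\tilde\gamma(E)$, which we have not found in closed form. Existence is proved only at positive temperature and in the ranges stated, and dynamical stability has not been examined. Like Refs. [1–3], this is a Hartree theory. It omits exchange and correlation, which become important in a narrow wire at low temperature [9,18].

## Appendix

### A. Reconstruction of the potential

Let the temperature be positive, $d_{\max}<\gamma$, and $U_1\ge U_2$. Suppose that $T$ is uniformly Hölder continuous, vanishes for $E\le U_1$, and solves Eqs. (14) and (18) with $p_\alpha>0$ for $E>U_\alpha$. We show that $T$ is the transmission of a steady state.

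*The phase of ${\cal G}$.* Define $F_\alpha$ by Eq. (13). Put

$$X_\alpha=\frac{i(F_\alpha+w_\alpha)}{\gamma+F_1+F_2+2w_\alpha}\quad(E>U_\alpha),$$

and $X_\alpha=0$ for $E<U_\alpha$. For $E>U_1$ this is the right side of Eq. (16), and Eq. (17) says that $4X_1X_2^*=T>0$. So $X_1$ and $X_2$ have a common phase $\theta$.

Their definitions give $(\gamma-iP)(X_1+X_2)+d(X_1-X_2)=P$. Multiplying by $e^{-i\theta}$ we get

$$\sin\theta=|X_1|+|X_2|,\qquad P\cos\theta=\gamma\sin\theta+d(|X_1|-|X_2|)>0.\tag{A1}$$

For $U_2<E<U_1$ we have $X_2=p_2/(\gamma+F_1+w_2-ip_2)$ with $F_1$ real. Its phase $\theta$ again satisfies $\sin\theta=|X_2|$. In this interval Eq. (13) gives $F_1\ge-\sup\omega_1\ge-w_2(E)-d_{\max}$, so the denominator has positive real part.

Thus $0\le\theta<\pi/2$ and $e^{2i\theta}=1+2i(X_1+X_2)$ everywhere. The $X_\alpha$ are Hölder continuous across both thresholds, because $F_\alpha(U_\alpha)=-w_\alpha(U_\alpha)$. Hence $\theta$ is Hölder continuous and vanishes at $U_2$.

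*The potential.* Put $\vartheta=\theta-\arctan(2k_2/\gamma)$. Since $p_\alpha=k_\alpha+O(1/k_\alpha)$, Eq. (A1) gives $\vartheta=O(E^{-3/2})$. Define

$${\cal G}(z)=\frac1{2\kappa_2+\gamma}\exp\left[\frac1\pi\int_{U_2}^\infty\frac{\vartheta\,dE}{E-z}\right],\qquad b_\alpha=\frac{|X_\alpha|}{|{\cal G}|}.\tag{A2}$$

On the real axis ${\cal G}$ is continuous and nonzero, with phase $\theta$. Therefore $b_\alpha{\cal G}=X_\alpha$.

We use the following special case of Theorem 1.2 of Killip and Simon [19]. Let $b$ be continuous on $[U_\alpha,\infty)$, with $\ln b$ locally integrable. Suppose that $b/k_\alpha$ is bounded above and away from zero at large energy, and that $b-k_\alpha\in L^2(dk_\alpha)$. Then $b\,dE/\pi$ is the Dirichlet spectral measure of a half-line potential with $U-U_\alpha\in L^2$. (Their quasi-Szegő condition follows directly from these hypotheses, and their normalization condition follows from the $L^2$ maximal inequality.)

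Our $b_\alpha$ is positive above threshold. Near threshold it is comparable to $|F_\alpha+w_\alpha|$, the boundary modulus of a nonzero bounded analytic function, so its logarithm is integrable. At large energy $b_\alpha=[k_\alpha+O(1/k_\alpha)]e^{\tilde\vartheta}$, where $\tilde\vartheta$ is the Hilbert transform of $\vartheta$ in $E$. The function $\tilde\vartheta$ is bounded, and it lies in $L^2(|E|^{1/2}dE)$ because $\vartheta$ does [17]. All the hypotheses hold, and we obtain a potential in each lead.

The resulting $m_\alpha$ satisfy $m_\alpha=\kappa_\alpha+o(1)$ as $z\to-\infty$. The Herglotz functions $-1/{\cal G}$ and $-(m_1+m_2+\gamma)$ have the same spectral density, $(b_1+b_2)/\pi$. Their difference tends to zero as $z\to-\infty$, so they coincide. By Eq. (6), the transmission of the new potential is $4|X_1X_2|=T$. There is no singular spectrum, since ${\cal G}$ and $m_\alpha$ are continuous on the real axis.

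*Self-consistency.* Define $A_0$ by Eq. (15), and let $\hat A$ be the right side of Eq. (11). Both conditions (12) hold by construction, so ${\rm Im}\,\hat A=-\pi g\rho/2$ in an open lead. The same holds in lead 1 for $U_2<E<U_1$. There $\phi_1$, $S_1$ and $F_1$ are real, and both sides equal $-2w_2\phi_1^2\,{\rm Im}\,{\cal G}$. Below $U_2$ both sides vanish.

Let $A$ be given by Eq. (9). At fixed $x\ne0$, the difference $\hat A-A$ is continuous up to the real axis and real on it, so it is entire in $z$. Its order is at most $1/2$. As $z\to\pm i\infty$ we have $\phi_\alpha\to0$, $2\kappa_\alpha\phi_\alpha S_\alpha\to1$ and $F_\alpha/\kappa_\alpha\to1$. Thus $\hat A-A\to0$ there, and the Phragmén-Lindelöf theorem gives $\hat A=A$.

Hence $L_zA=0$, and by Eq. (10) $U-gn$ is constant in each lead. Letting $|x|\to\infty$ identifies the constant as $U_\alpha-\langle\omega_\alpha\rangle_\alpha=W_\alpha$.

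### B. Solution of the closed equations

Let $g$, the voltages and the positive temperature range over a compact set, and let $\gamma$ be bounded away from zero. We show that the hypotheses of part A can be met when $\lambda=g|V|/\gamma$ is small.

*Fixed band bottoms.* Fix $U_1$ and $U_2$ in a bounded set. Consider functions $j$ that vanish below the higher band bottom and for which $e^{cE}j$ is bounded and Hölder continuous with exponent $1/4$. Here $c$ is half the inverse temperature. By the weighted Privalov theorem [17], ${\cal H}_\alpha$ maps this space boundedly into Hölder functions of the same exponent that vanish at $U_\alpha$.

The function ${\cal T}$ is homogeneous of degree zero in $(p_1,p_2,d,\gamma)$. Near the set $p_\alpha\ge0$, $d=0$, its first two derivatives are $O(1/\gamma)$. Therefore

$$j\mapsto d\;{\cal T}\!\left(p_1^\flat-\tfrac12{\cal H}_1j,\;p_2^\flat+\tfrac12{\cal H}_2j,\;d\right)$$

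maps a ball of radius $O(\lambda)$ into itself and is a contraction with ratio $O(\lambda)$. By uniqueness and compactness, its fixed point depends continuously on $U_1,U_2$ in the uniform norm.

*The band bottoms.* The remaining equations are

$$U_\alpha-\langle w_\alpha\rangle_\alpha-W_\alpha=-\tfrac12\sigma_\alpha\langle j\rangle_\alpha.$$

The left side increases with $U_\alpha$ with slope at least one. The right side is continuous and $O(\lambda)$. Brouwer's theorem gives a solution.

*Positivity.* We have $p_\alpha\ge k_\alpha-O(\lambda)$, so only small $k=k_\alpha$ needs attention. Choose a disc $|k|<k_0$ in which $w_\alpha$ is analytic. In its upper half let $\Psi=i(F_\alpha+w_\alpha)$.

Since ${\cal T}$ contains the factor $p_\alpha$, the boundary value of $\Psi$ has the form $p_\alpha(1+i\tan\beta)$. The function $\beta(k)$ is odd, Hölder continuous on each side of zero, and $O(\lambda)$. Put

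$$\Xi(k)=\Psi(k)\exp\left[-\frac1\pi\int_{-k_0}^{k_0}\frac{\beta(k')\,dk'}{k'-k}\right].$$

For real $k\neq0$, $\Xi$ is real and has the sign of $p_\alpha$. It extends by reflection to an odd analytic function in the punctured disc. At zero it grows at most as $|k|^{-O(\lambda)}$, so the singularity is removable.

The same reflection shows that $p_\alpha^\flat$ is odd and analytic in the disc. On $|k|=k_0/2$ we have $\Xi=p_\alpha^\flat+O(\lambda)$. The maximum principle gives $\Xi/k=p_\alpha^\flat/k+O(\lambda)$ inside. Since $p_\alpha^\flat/k\ge1$ on the real axis, $p_\alpha>0$ for $k>0$. This completes the existence proof.

### C. A check

The nonequilibrium term in Eq. (8) can be tested by perturbation theory. The derivation of Eq. (17) also holds for $\gamma=0$. For a pure step, $r=(k_1-k_2)/(k_1+k_2)$. Reservoir 1 produces, for $x<0$, the oscillating potential

$$\delta U=\frac2\pi\int w_1\,r\cos(2k_1x)\,\frac{dE}{k_1}.$$

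At fixed band bottoms, first order scattering theory gives

$$\delta T=-\frac{Tr}{k_1}\int_{-\infty}^0\delta U\sin2k_1x\,dx=\frac{Tr}{k_1}\,{\cal H}_1(w_1r).$$

Equation (17) gives $\delta T=\tau_1{\cal H}_1[w_1(1-T/2)]+\tau_2{\cal H}_2[w_1T/2]$, with $\tau_\alpha=-\sigma_\alpha Tr/k_\alpha$. The two results agree, because $T/2k_2-(1-T/2)/k_1=r/k_1$.
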